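# Nucleation barriers of an atomic fluid in an electric field at the boundaries of the metastable region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density functional of a fluid of two-level atoms is completed by the electrostatic energy of the induced dipoles, and the condensation and cavitation barriers are bounded from both sides with no assumption about the shape of the nucleus. An arbitrarily weak field changes the spinodal exponent of the barrier from 3/4 to 1/2, leaves a nonzero barrier at the critical point, and changes the binodal exponent from 2 to 5/2 with a logarithmic factor. Near the spinodal and the critical point an asymptotically exact formula, uniform in the field, replaces the law of corresponding states.

&nbsp;

The density functional theory of nucleation, developed by Cahn and Hilliard and by Oxtoby and Evans [1], gives three limiting laws for the barrier $A$ [1,2]. Near the binodal $A\propto h^{-2}$, where $h$ is the pressure difference between the two phases. Near the spinodal $A\propto|\mu_s-\mu|^{3/4}$. Near the critical point, at fixed reduced supersaturation, $A\propto(T_c-T)^{1/2}$. Derzhko and Myhal [3] applied the theory to two-level atoms in an electric field. In their functional the field only increases the van der Waals constant, so the reduced barriers do not depend on it and all three laws survive.

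Other studies of nucleation in a field treat sharp spherical or needle-shaped clusters [4], or small clusters and planar interfaces of dipolar fluids [5]. Spinodal nucleation has been studied with elastic forces [6]. Onuki [7] showed that a field gives the density fluctuations a uniaxial dipolar interaction, of the kind known in ferroelectrics [8], and obtained two different correlation lengths. For ferromagnetic and ferroelectric domains Döring and Landauer [9] found the exponent 5/2 from a spheroidal ansatz. The corresponding sharp-interface energy was analysed rigorously by Knüpfer, Nolte and Stantejsky [10]. To our knowledge, the effect of the dipolar interaction on the spinodal and critical laws of a fluid has not been determined.

Here we determine what becomes of all three laws. We first restore the dipolar interaction in the nonlocal functional of [3] and define the barrier for nuclei of any shape. We then derive its exact asymptotic form near the spinodal and the critical point, which is the main result. Finally we show that the Döring–Landauer law holds for this compressible, nonlocal model near the binodal, and compare the results with [3].

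An atom has radius $\sigma$, volume $v=4\pi\sigma^3/3$, excitation energy $E_{\rm ex}$ and transition moment $\mathbf p$. We put $\aleph=|\mathbf p|^2/(\sigma^3E_{\rm ex})$. The field has strength $E$ and points along $z$. The last term of the pair interaction in Eq. (1) of [3], averaged over the orientations of the transition moments, equals
$$\alpha^2E^2\,\frac{1-3\cos^2\vartheta}{R_{12}^3},\qquad \alpha=\tfrac23\aleph\sigma^3,$$
where $\vartheta$ is the angle between $\mathbf R_{12}$ and the field. This is the interaction of two induced dipoles. Its angular mean is zero, and it is absent from the functional of [3],
$$\Omega[\rho]=\int\big[f(\rho)-\mu\rho\big]-\frac12\int\rho\,(w*\rho). \tag{1}$$
Here $f$ is the Carnahan–Starling free energy density, $w(\mathbf x)=12\sigma^3a/(\pi|\mathbf x|^6)$ for $|\mathbf x|\ge2\sigma$, and $w=0$ otherwise. Thus $\int w=2a$.

We include the induced dipoles by adding to (1) the standard energy of a dielectric between distant electrodes at fixed potentials [7,11],
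$$-\frac1{8\pi}\min_\varphi\int\varepsilon(\rho)\,|\mathbf E-\nabla\varphi|^2. \tag{2}$$
The permittivity may be any smooth function on $[0,1/v]$ with $\varepsilon\ge1$ and $\varepsilon'>0$. An example is the Clausius–Mossotti function $(3+4\aleph v\rho)/(3-2\aleph v\rho)$ with $\aleph<3/2$, for which (2) reproduces the above interaction at order $\alpha^2$. We shall not expand (2) in $\alpha$.

The constant $a$ ranges over a compact interval of positive values and may depend on the field as in [3]. We take $T\ge T_1>0$ and $0\le E\le E_{\max}$, with $E_{\max}$ such that $f_E=f-E^2\varepsilon/8\pi$ satisfies
$$f_E''\ge c_0,\qquad f_E''''\ge c_0 \tag{3}$$
for some $c_0>0$, in units $\sigma=k_BT_1=1$. Such an $E_{\max}>0$ exists, because the Carnahan–Starling virial coefficients are positive and hence $f''\ge k_BTv$ and $f''''\ge2k_BTv^3$.

The uniform fluid has the grand potential density $\omega(\rho)=f_E-a\rho^2-\mu\rho$. By (3), $\omega'$ has at most three zeros. In the metastable region they are the metastable density $\rho_0$, the unstable density $\rho_1$ and the stable density $\rho_2$. Condensation corresponds to $\rho_2>\rho_0$ and cavitation to $\rho_2<\rho_0$. The work of formation of a profile $\rho=\rho_0+u$, with $u\in L^2(\mathbb R^3)$ and $0\le\rho<1/v$, is
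$$W[u]=G[u]+\int\Phi(u)+D[u], \tag{4}$$
where $\Phi(u)=\omega(\rho_0+u)-\omega(\rho_0)$ and
$$G[u]=\frac14\iint w(\mathbf x-\mathbf x')\,[u(\mathbf x)-u(\mathbf x')]^2,$$
$$D[u]=\frac1{8\pi}\sup_{\nabla\varphi\in L^2}\int\Big\{2E\,[\varepsilon(\rho)-\varepsilon_0]\,\partial_z\varphi-\varepsilon(\rho)|\nabla\varphi|^2\Big\}.$$
The subscript 0 on $\varepsilon$ and $\varepsilon'$ refers to $\rho_0$. The barrier is the height of the lowest pass out of the metastable state,
$$A=\inf_{\rm paths}\ \sup_s W[u_s]. \tag{5}$$
The paths are continuous in $L^2$, start at $u=0$ and end at a profile with $W<0$.

The results involve the parameters
$$r=\omega''(\rho_0),\qquad U=\rho_1-\rho_0,\qquad d=\rho_2-\rho_0,\qquad h=\omega(\rho_0)-\omega(\rho_2),$$
$$\kappa=4a\sigma^2,\qquad g=\frac{E^2\varepsilon_0'^{\,2}}{4\pi\varepsilon_0},\qquad \theta=\frac Ud,\qquad \beta=\frac r{r+g}. \tag{6}$$
They also involve one universal function. Let a hat denote the unitary Fourier transform. For $0\le\theta<1/2$, $0\le\beta\le1$ and real $\psi\in L^2$, put
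$$\mathcal G=\frac12\int(k_\perp^2+\beta k_z^2)|\hat\psi|^2,\qquad \mathcal D=\frac12\int\frac{(1-\beta)k_z^2}{k_\perp^2+\beta k_z^2}|\hat\psi|^2,$$
$$\mathcal V=\mathcal D+\int P_\theta(\psi),\qquad P_\theta(t)=\frac{t^2}2-\frac{1+\theta}3t^3+\frac\theta4t^4. \tag{7}$$
The function $F(\theta,\beta)>0$ is defined by
$$\frac4{27F^2}=\sup_{\psi}\frac{-\mathcal V}{\mathcal G^3}, \tag{8}$$
where $\psi\ne0$ has finite $\mathcal G$ and $\mathcal D$. A dilation of $\psi$ by a factor $s$ turns $\mathcal G+\mathcal V$ into $s\mathcal G+s^3\mathcal V$. Hence $F=\inf_\psi\sup_{s>0}(s\mathcal G+s^3\mathcal V)$. This use of dilations goes back to Coleman, Glaser and Martin [12].

We prove two statements. *First, $F$ is finite, positive and continuous on $[0,1/2)\times[0,1]$, and for every $\theta_0<1/2$*
$$A=B\,F(\theta,\beta)\,[1+o(1)],\qquad B=\frac{\kappa^{3/2}U^2\sqrt{r+g}}{r},\qquad r\to0, \tag{9}$$
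*uniformly in $T$, $a$, $E$ and $\theta\le\theta_0$.* This covers both branches of the spinodal and the approach to the critical point.

*Second, for $|d|\ge d_0>0$ and all sufficiently small $h$,*
$$c\,\frac{\Lambda_*}{h^2}\le A\le C\,\frac{\Lambda_*}{h^2},\qquad \Lambda_*=\sqrt{1+\lambda\ln(1+\lambda)},\qquad \lambda=\frac{gd^2}h. \tag{10}$$
Here and below $c$ and $C$ denote positive constants independent of the state, the field and the profile. In (10) and its proof they may depend on $d_0$.

Two elementary estimates will be used throughout. We have $G[u]=\frac12\int m|\hat u|^2$ with $m(k)=\int w(\mathbf x)(1-\cos\mathbf k\mathbf x)\,{\rm d}\mathbf x$. The function $m$ is positive for $k\neq0$ and tends to $2a$ at infinity, and $\frac16\int|\mathbf x|^2w=\kappa$. Therefore
$$c\min(k^2,1)\le m(k)\le\min(\kappa k^2,4a),\qquad \lim_{k\to0}\frac{m(k)}{\kappa k^2}=1. \tag{11}$$
Next, put $Y(u)=[\varepsilon(\rho_0+u)-\varepsilon_0]/\varepsilon_0'$ and $N[y]=\int(k_z^2/k^2)|\hat y|^2$. If the coefficient of $|\nabla\varphi|^2$ in $D$ is replaced by a constant, the supremum can be computed in Fourier space. This gives
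$$\frac{\varepsilon_0}{\sup_{\mathbf x}\varepsilon(\rho)}\,\frac g2N[Y(u)]\le D[u]\le\frac{\varepsilon_0}{\inf_{\mathbf x}\varepsilon(\rho)}\,\frac g2N[Y(u)]. \tag{12}$$

We begin with the positivity of $F$. Let $p(\mathbf k)$ be the sum of the two multipliers in (7). It satisfies $p\ge k_\perp^2+\beta k_z^2$ and $p\ge2\sqrt{1-\beta}\,|k_z|$. Hence $k_\perp^2+|k_z|\le C(1+p)$ for all $\beta$.

By the Hardy–Littlewood–Sobolev inequality [13], convolution with $|\mathbf x_\perp|^{-3/2}$ in the plane and convolution with $|z|^{-3/4}$ on the line are both bounded from $L^2$ to $L^4$. By Minkowski's inequality the same holds for their product in $\mathbb R^3$. With $\mathcal M=\mathcal D+\frac12\int\psi^2$ we obtain
$$\|\psi\|_4^2\le C\int|k_\perp||k_z|^{1/2}|\hat\psi|^2\le C(\mathcal G+\mathcal M).$$
Apply this to $\psi$ dilated by $s=(\mathcal G/\mathcal M)^{1/2}$. The result is
$$\int\psi^4\le C\,\mathcal G^{3/2}\mathcal M^{1/2}\le\mathcal M+C\mathcal G^3. \tag{13}$$
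Since $P_\theta(t)\ge(t^2-t^4)/4$, we have $\mathcal V\ge\mathcal M/2-\frac14\int\psi^4\ge\mathcal M/4-C\mathcal G^3$. Together with (13) this gives
$$\mathcal M+\int\psi^4\le8\mathcal V+C\mathcal G^3. \tag{14}$$
In particular $F\ge c$.

To see that $F$ is finite, call a real $\psi$ regular if $\hat\psi$ is smooth and has compact support off the axis $k_\perp=0$. Regular functions are dense in the norm $(\mathcal G+\mathcal M)^{1/2}$, and $\mathcal V$ is continuous in this norm by (13). They therefore suffice in (8). For $\theta<1/2$ the polynomial $P_\theta$ takes negative values, so some regular $\psi$ has $\int P_\theta(\psi)<0$. Stretching it along $z$ by a factor $\ell$ multiplies this integral by $\ell$, while $\mathcal D=O(1/\ell)$. Thus $\mathcal V<0$ for large $\ell$, and $F<\infty$.

For regular $\psi$ the ratio in (8) is continuous in $(\theta,\beta)$, so $F$ is upper semicontinuous. For lower semicontinuity let $(\theta_n,\beta_n)\to(\theta_*,\beta_*)$, and mark the functionals by the same subscripts. Take $\psi_n$ with $\mathcal G_n=1$ and $\mathcal V_n<0$ which attains (8) to within $1/n$. By (14), $\mathcal M_n$ and $\|\psi_n\|_4$ are bounded. We modify $\psi_n$ twice.

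First multiply $\hat\psi_n$ by $e^{-k^2/L^2}$. This does not increase the $L^4$ norm. Since $(1-e^{-k^2/L^2})^2\le|\mathbf k|/L\le C(1+p)/L$, it changes $\psi_n$ by $O(L^{-1/2})$ in $L^2$. By interpolation the change is also small in $L^3$.

Then restrict the transform to the set $\Sigma=\{|k_\perp|\ge1/L',\ |\mathbf k|\le L'\}$. The removed part is bounded in $L^2$. By the Cauchy–Schwarz inequality its maximum is at most $C$ times the $L^2$ norm of $e^{-k^2/L^2}$ outside $\Sigma$. For large $L'$ it is therefore small in $L^3$ and $L^4$.

Neither operation increases a quadratic term of (7). So for any $\eta>0$ we can fix $L$ and $L'$, independently of $n$, such that $\mathcal V_n$ increases by at most $\eta$ and $\mathcal G_n\le1$. On $\Sigma$ the multipliers in (7) converge uniformly. The modified functions thus satisfy
$$\mathcal G_*\le1+o(1),\qquad -\mathcal V_*\ge\frac4{27F_n^2}-\eta-o(1).$$
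Since $\eta$ is arbitrary, (8) gives $F_*\le\liminf F_n$. Hence $F$ is continuous.

We turn to formula (9). It suffices to prove it along any sequence of states with $r\to0$ on which $T$, $a$, $E$, $\theta$, $\beta$ and the three densities converge. The densities stay away from $0$ and $1/v$, where $f'$ diverges. Write
$$\Phi'(u)=Q(u)\,u\,(u-U)(u-d).$$
Here $Q$ is a third divided difference of $\omega'$. By (3) $Q\ge c_0/6$, and $Q$ and $Q'$ are uniformly bounded near $u=0$. Since $r=Q(0)U^2/\theta$, we have $U\to0$ and $B\le C\theta$. There are two cases:

(a) $\theta\to0$, and then $B\to0$;

(b) $\theta$ has a positive limit, and then $d\to0$, so the states tend to the critical point.

For $|u|\le\delta$ with $\delta$ small, both $Q(u)/Q(0)$ and $Y'(u)$ equal $1+O(\delta)$. Let $\Psi(y)=\Phi(Y^{-1}(y))$. Integration of $\Phi'$ gives, for $y\in Y([-\delta,\delta])$,
$$\Psi(y)=rU^2\big[P_\theta(t)+O(\delta)(t^2+t^4)\big],\qquad t=y/U. \tag{15}$$
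The link with (7) is the substitution
$$y(\mathbf x)=U\psi\big(\mathbf x_\perp/\xi,\ \sqrt\beta\,z/\xi\big),\qquad \xi=\sqrt{\kappa/r}, \tag{16}$$
under which
$$\frac\kappa2\int|\nabla y|^2=B\mathcal G,\qquad \frac g2N[y]=B\mathcal D,\qquad rU^2\int P_\theta(y/U)=B\int P_\theta(\psi).$$

For the upper bound, fix a regular $\psi$ that is nearly optimal for the limiting values of $\theta$ and $\beta$. Insert its dilations into (16) and put $u_s=Y^{-1}(y_s)$. Let $s$ run from 0 to a fixed value at which $s\mathcal G_*+s^3\mathcal V_*<0$. This path is continuous in $L^2$ and has amplitude $O(U)$. By (11), (12) and (15),
$$W[u_s]/B\le s\mathcal G_*+s^3\mathcal V_*+o(1)$$
uniformly in $s$. Hence $\limsup A/B\le F_*$.

The lower bound must cover all profiles, including those with large amplitude or structure on the atomic scale. Let $\tilde u$ be $u$ truncated at the levels $\pm\delta$, and let $\zeta=u-\tilde u$. We follow a path by means of the quantity
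$$X[u]=G[\tilde u]+c_\delta\|\zeta\|_1,$$
where $c_\delta$ is a sufficiently small multiple of $\delta^3$. This quantity is continuous in $L^2$, because $\zeta$ is supported on a set of volume at most $\|u\|_2^2/\delta^2$. We estimate $W$ for all profiles with $X\le\frac32FB$, in four steps.

The first step removes large amplitudes. For fixed $\delta$ and far enough along the sequence,
$$G[u]+\int\Phi(u)\ge X+\int\Phi(\tilde u). \tag{17}$$
In case (b) we eventually have $|d|<\delta/2$. For $|u|\ge\delta$ the derivative $\Phi'(u)$ then has the sign of $u$ and modulus at least $c_0\delta^3/24$. Since also $G[u]\ge G[\tilde u]$, (17) follows.

In case (a) we use $G[u]=a\int u^2-\frac12\int u\,(w*u)$. The function $\Phi(u)+au^2$ has zero slope at $u=0$ and second derivative $f_E''\ge c_0$. So the left side of (17) exceeds $G[\tilde u]+\int\Phi(\tilde u)$ by at least
$$c_0\delta\|\zeta\|_1-\int\zeta\;w*(\tilde u+\zeta/2)\ \ge\ \|\zeta\|_1\big(c_0\delta-\|w*\tilde u\|_\infty-\|w\|_\infty\|\zeta\|_1\big).$$
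By (11) the integral $\int|\hat w|^2/m$ is finite, so $\|w*\tilde u\|_\infty\le CX^{1/2}$. Also $\|\zeta\|_1\le X/c_\delta$. Hence (17) holds whenever $X$ is below a threshold $X_0(\delta)>0$. This is eventually true because $B\to0$.

The second step removes short wavelengths. Put $y=Y(\tilde u)$, so that $G[y]\le(1+C\delta)X$. Let $\bar y$ be the Gaussian average of $y$ whose transform is $j\hat y$, where $j=e^{-k^2/K^2}$ and $K\le1$. Let $\nu\ge0$ be the least number with $\Psi''\ge-\nu$ on $Y([-\delta,\delta])$. Jensen's inequality for the convex function $\Psi(y)+\nu y^2/2$, followed by (11), gives
$$\int\Phi(\tilde u)\ge\int\Psi(\bar y)-\frac\nu2\int(1-j^2)|\hat y|^2\ge\int\Psi(\bar y)-\frac{C\nu}{K^2}X. \tag{18}$$
In case (a) we eventually have $\nu\le C\delta$. In case (b), $\Psi''$ converges uniformly to $3Q(0)u^2[1+O(u)]$, which is nonnegative for small $\delta$. There $\nu\to0$.

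The third step bounds the electrostatic energy. Let $\varepsilon_\delta=\varepsilon(\rho_0+\delta)$, and insert into $D$ the trial potential with
$$\widehat{\nabla\varphi}=\frac{E\varepsilon_0'}{\varepsilon_\delta}\,\frac{\mathbf k\,k_z}{k^2}\,j^2\hat y.$$
By the Cauchy–Schwarz inequality and (11),
$$\|\nabla\varphi\|_\infty^2\le C\,G[y]\int j^4/m\le CKX.$$
We also have $\varepsilon(\rho)-\varepsilon_0=\varepsilon_0'y+O(|\zeta|)$, $\varepsilon(\rho)\le\varepsilon_\delta+C|\zeta|$ and $2j^2-j^4\ge j^2$. Therefore
$$D[u]\ge(1-C\delta)\frac g2N[\bar y]-C\|\zeta\|_1\big(\sqrt{KX}+KX\big). \tag{19}$$

The fourth step fixes the cutoffs. Given a small $\eta>0$, we require that far enough along the sequence
$$\delta\le\eta,\qquad \kappa k^2j^2\le(1+\eta)m(k),\qquad \nu\le\eta K^2,\qquad \sqrt{KX}\le\eta c_\delta.$$
By (11) the second condition holds for all sufficiently small $K$. In case (a) we choose $K$ first and then $\delta$, and the last condition follows from $B\to0$. In case (b) we choose $\delta$ first and then $K$, using the boundedness of $B$, and the third condition follows from $\nu\to0$.

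Now let $\psi$ correspond to $\bar y$ by (16). Then $B\mathcal G\le(1+C\eta)X$. Equations (15) and (17)–(19) give
$$W\ge(1-C\eta)X+B\Big[\mathcal V-C\eta\Big(\mathcal M+\int\psi^4\Big)\Big].$$
By (14) the square bracket is at least $(1-8C\eta)\mathcal V-C'\eta\,\mathcal G^3$. Using (8) and the boundedness of $F$ for $\theta\le\theta_0$, we find
$$W[u]\ge(1-C\eta)X-(1+C\eta)\frac{4X^3}{27F^2B^2}\qquad\text{for }X\le\tfrac32FB. \tag{20}$$
The right side is nonnegative on this interval. Every path in (5) must therefore cross the level $X=\frac32FB$, and there $W\ge(1-C\eta)FB$. Together with the upper bound and the continuity of $F$, this proves (9).

It remains to prove (10). For the upper bound let $\chi$ be the indicator of a spheroid with semiaxes $s,s,\Lambda s$, with $\Lambda\ge2$ and the long axis along the field. Denote its volume by $V$ and take $u=d\chi$. Then $\int\Phi=-hV$. Since $\int|\mathbf x|w<\infty$, $G$ is bounded by a multiple of the surface area, so $G\le C\Lambda s^2$.

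The ratio $N[\chi]/V$ is the depolarization factor of the spheroid, which is at most $C\Lambda^{-2}\ln\Lambda$ [11]. If $\Lambda$ is a sufficiently large fixed multiple of $\Lambda_*$, (12) gives $D\le hV/2$. Hence $W\le C\Lambda s^2-ch\Lambda s^3$, and increasing $s$ from zero shows that $A\le C\Lambda_*/h^2$.

For the lower bound let $u$ be arbitrary, let $\chi$ be the indicator of the set $u/d>1/2$, and put $V=\int\chi$. At coexistence both minima of $\omega$ are nondegenerate by (3). So for small $h$ we have $\Phi(u)\ge c(u-d\chi)^2-h\chi$. With (12) this gives
$$W\ge Z-hV,\qquad Z=G[u]+c\int(u-d\chi)^2+c\,gN[Y(u)].$$
The quantity $Z$ is continuous in $L^2$, since $(u-d\chi)^2=\min\{u^2,(u-d)^2\}$. The forms $G$ and $N$ are nonnegative and bounded on $L^2$, and $|Y(u)-Y(d)\chi|\le C|u-d\chi|$. Therefore
$$G[\chi]+gN[\chi]\le CZ. \tag{21}$$

Let $\Gamma(\mathbf x)=\|\chi(\cdot+\mathbf x)-\chi\|_1$, so that $G[\chi]=\frac14\int w\Gamma$. For $|\mathbf x|\le1$, average the inequality $\Gamma(\mathbf x)\le\Gamma(\mathbf x+\mathbf x')+\Gamma(\mathbf x')$ over $3\le|\mathbf x'|\le4$. This gives $\Gamma(\mathbf x)\le CZ$. By subadditivity, $\Gamma(\mathbf x)\le C(1+|\mathbf x|)Z$ for all $\mathbf x$.

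Suppose that $hV>Z/2$, and put $R=c_1V/Z$ with a small constant $c_1$. Then $R>c_1/(2h)\ge1$ for small $h$. The overlap of $\chi$ with its translate is $V-\Gamma/2$. Hence its overlap with a Gaussian average of width $R$, taken in two or in three dimensions, is at least $V/2$. In three dimensions this overlap is at most $CV^2/R^3$, so $V\ge cR^3$. For the transverse average we have
$$J(R)\ge V/2,\qquad J(s)=\int e^{-s^2k_\perp^2}|\hat\chi|^2.$$

In real space the kernel of $s^2J(s)$ is $e^{-x_\perp^2/4s^2}/4\pi$, which increases with $s$. Since $\chi\ge0$, it follows that $J(s)\ge VR^2/2s^2$ for $s\ge R$. Because $|\hat\chi|\le V$, the slab $|k_z|<q$ contributes at most $CV^2q/s^2$ to $J(s)$.

Take $q=c_2R^2/V$, with $c_2$ so small that the region $|k_z|\ge q$ contributes at least $VR^2/4s^2$ and that $\Lambda=1/(qR)\ge2$. In this region
$$\int_R^{1/q}q^2s\,e^{-s^2k_\perp^2}\,{\rm d}s\le\frac12\min\Big(1,\frac{q^2}{k_\perp^2}\Big)\le\frac{k_z^2}{k^2}.$$
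Multiplying by $|\hat\chi|^2$ and integrating, we obtain
$$N[\chi]\ge\frac{V\ln\Lambda}{4\Lambda^2}. \tag{22}$$
This is the counterpart, for our nonlocal surface energy, of the lower bound of Knüpfer and Nolte [10].

Now (21), (22) and $Z<2hV$ give $\Lambda^2\ge c\lambda\ln\Lambda$. Since $\Lambda\ge2$, this implies first $\ln\Lambda\ge c\ln(1+\lambda)$ and then $\Lambda\ge c\Lambda_*$. Hence
$$Z=c_1c_2\Lambda R^2\ge c_3\Lambda_*/h^2.$$
For smaller $Z$ our supposition fails, and so $W\ge Z/2$. Every path in (5) thus crosses the level $Z=c_3\Lambda_*/2h^2$, where $W\ge c_3\Lambda_*/4h^2$. This proves (10).

We now draw the consequences. Let the spinodal be approached at fixed $T<T_c$, and let $b$ be the value of $|\omega'''|/2$ there. Then $\theta\to0$, $|U|\simeq r/b$ and $r^2\simeq4b|\mu_s-\mu|$. Formula (9) becomes
$$A\simeq\frac{\kappa^{3/2}}{b^2}\;r\sqrt{r+g}\;F\Big(0,\frac r{r+g}\Big). \tag{23}$$
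For $g=0$ this is the Cahn–Hilliard law. For any fixed nonzero field it gives instead
$$A\simeq2F(0,0)\Big(\frac\kappa b\Big)^{3/2}\sqrt{g\,|\mu_s-\mu|}. \tag{24}$$
If the critical point is approached at fixed $\theta$, that is, at fixed reduced supersaturation, then $U^2/r\to6\theta/\omega''''(\rho_c)$ and
$$A\to\frac{6\,\theta\,F(\theta,0)\,\kappa^{3/2}\sqrt g}{\omega''''(\rho_c)}>0. \tag{25}$$
Both (24) and (25) are of first order in $|E|$, although the functional depends only on $E^2$. The three limits are compared below.

| Limit | Functional of [3] | With induced dipoles, $E\neq0$ |
|---|---|---|
| Spinodal | $\lvert\mu_s-\mu\rvert^{3/4}$ | $\sqrt g\,\lvert\mu_s-\mu\rvert^{1/2}$ |
| Critical point, fixed $\theta$ | $(T_c-T)^{1/2}$ | nonzero limit $\propto\sqrt g$ |
| Binodal | $h^{-2}$ | $\sqrt g\,h^{-5/2}\ln^{1/2}(1/h)$ |

Since the exponents differ, no rescaling of temperature and pressure maps the barriers in a field onto those without it. The term responsible is larger than the one kept in [3]. There the field raises $2a$ by $\aleph^4\mathcal E^2vE_{\rm ex}/12$, where $\mathcal E=E\sigma^3/|\mathbf p|$. The Clausius–Mossotti value of $g$ at low density is $4\aleph^3\mathcal E^2vE_{\rm ex}/3$, which is 16 times larger for the value $\aleph=1$ used in [3].

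The profiles (16) that realize (9) have width of order $\sqrt{\kappa/r}$ and are longer along the field by a factor of order $\sqrt{1+g/r}$. These scales agree with Onuki's correlation lengths [7]. The limiting problem $\theta=\beta=0$ has the same anisotropic structure as the Lifshitz–Kagan theory of quantum nucleation [14], with $z$ in place of imaginary time and two spatial dimensions.

Spherical profiles cannot reproduce (24). For them $N[Y(u)]=\frac13\|Y(u)\|_2^2$, so $D\ge cg\|u\|_2^2$. For fixed $g>0$ and small $\delta$ this outweighs $\int\Phi(\tilde u)\ge-C\delta\|u\|_2^2$. By (17), $W\ge X$ for all $X\le X_0(\delta)$. A barrier computed from (4) with spherical profiles therefore stays above a positive constant up to the spinodal, whereas the true barrier vanishes.

In summary, the universality found in [3] fails at every boundary of the metastable region once the induced dipoles interact. Near the spinodal and the critical point it is replaced by (9), in which the single function $F(\theta,\beta)$ serves for droplets and bubbles and for every admissible $\varepsilon(\rho)$. We have not evaluated $F$ numerically, determined the constant in (10), or shown that (5) is attained by a stationary profile. Fields that violate (3) and the joint limit $T\to T_c$, $\theta\to1/2$ are not covered. The results concern a mean-field functional of an unbounded fluid, and the new laws hold for $r\ll g$ or $h\ll gd^2$, ranges that are narrow in weak fields. Applying them to an experiment also requires $A\gg k_BT$ and a nucleus much shorter than the distance between the electrodes.

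&nbsp;

[1] J. W. Cahn and J. E. Hilliard, J. Chem. Phys. **31**, 688 (1959); D. W. Oxtoby and R. Evans, J. Chem. Phys. **89**, 7521 (1988).

[2] K. Binder, Phys. Rev. A **29**, 341 (1984); C. Unger and W. Klein, Phys. Rev. B **29**, 2698 (1984).

[3] O. V. Derzhko and V. M. Myhal, *Nucleation phenomena in a nonuniform atomic fluid in the electrical field*, arXiv:cond-mat/0009356.

[4] D. Kashchiev, J. Cryst. Growth **13/14**, 128 (1972); V. A. Vlasov, Tech. Phys. Lett. **48**, No. 3 (2022); M. Nardone and V. G. Karpov, arXiv:1111.6674.

[5] K. J. Oh, G. T. Gao and X. C. Zeng, J. Chem. Phys. **109**, 8435 (1998); V. B. Warshavsky and X. C. Zeng, Phys. Rev. E **68**, 051203 (2003).

[6] W. Klein, T. Lookman, A. Saxena and D. M. Hatch, *Nucleation in systems with elastic forces*, arXiv:cond-mat/0107020.

[7] A. Onuki, Europhys. Lett. **29**, 611 (1995); *Electric field effects near critical points*, arXiv:cond-mat/0309650. See also S. Stepanow and T. Thurn-Albrecht, arXiv:0810.1881.

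[8] A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **29**, 1123 (1969).

[9] W. Döring, Z. Phys. **108**, 137 (1938); R. Landauer, J. Appl. Phys. **28**, 227 (1957).

[10] H. Knüpfer and F. Nolte, SIAM J. Math. Anal. **50**, 5857 (2018); H. Knüpfer and D. Stantejsky, *Asymptotic shape of isolated magnetic domains*, arXiv:2201.02384.

[11] L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media* (Pergamon, Oxford, 1984), Chs. I and II.

[12] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. **58**, 211 (1978).

[13] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, Providence, 2001), Theorem 4.3.

[14] I. M. Lifshitz and Yu. Kagan, Sov. Phys. JETP **35**, 206 (1972).
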